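\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{runningexample}
  {\par\medskip\noindent\textbf{The running example.}}{\par\medskip}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Up}{Up}

\title{Stable Hierarchies in Tree-Robinson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dissimilarity space $(X,d)$ on $n$ points is \emph{tree-Robinson} if it
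has a \emph{compatible tree}: a tree on $X$ such that
$d(x,z)\ge\max\{d(x,y),d(y,z)\}$ whenever $y$ lies on the path between $x$
and $z$. The Robinson spaces are those having a compatible path. We extend
their optimal $O(n^2)$ time recognition to all tree-Robinson spaces, with
arbitrary ties. The algorithm refines a hierarchy on $X$ by one row of the
matrix at a time, and it applies to every real $m\times n$ matrix, in optimal
$O(mn+n\log n)$ time. From the same hierarchy we obtain a compatible tree
with the minimum number $\ell$ of leaves, and a description of all compatible
trees, in $O(\ell n^2)$ time. Classical seriation in quadratic time is the
case $\ell=2$.
\end{abstract}

\section{Introduction}

Seriation, which goes back to Robinson~\cite{Ro}, arranges objects on a line
so that the dissimilarity to any given object never decreases as one walks
away from it. Such an arrangement is a \emph{compatible order}, and a space
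having one is a \emph{Robinson space}. Data produced by a branching process
usually admit no compatible order. The same requirement makes sense on a
tree, however, and leads to \emph{compatible trees} and \emph{tree-Robinson
spaces}. The main theorem of Carmona, Chepoi, Naves and Pr\'ea~\cite{CCNP}
computes a compatible order of a Robinson space on $n$ points in $O(n^2)$
time, and their conclusion names the recognition of tree-Robinson spaces as a
further goal.

Here we prove that the quadratic bound holds for this whole class: in $O(n^2)$
time one can find a compatible tree or report that there is none
(Theorem~\ref{thm:main}). The algorithm is deterministic and only compares
entries of the matrix. Neither symmetry nor a square shape is needed. For any
real $m\times n$ matrix, it finds a tree on the columns in which every
sublevel set of every row is connected, if one exists, in optimal
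$O(mn+n\log n)$ time. We also compute a compatible tree with the least
possible number $\ell$ of leaves, in $O(\ell n^2)$ time for a dissimilarity
(Theorem~\ref{thm:leaves}). For $\ell=2$ this is the bound of~\cite{CCNP}.

\subsection{Related work}

Robinson spaces were recognized in $O(n^3)$ time by Chepoi and
Fichet~\cite{ChFi}, and in $O(n^2)$ time by Pr\'ea and Fortin~\cite{PrFo},
who use PQ-trees. The simpler quadratic algorithm of~\cite{CCNP} is based on
modules and partition refinement. We borrow from it the idea of charging the
cost of sorting to the splits that the sorting produces.

Dissimilarities whose balls are subtrees of a common tree were studied by
Brucker~\cite{Br}. Asenjo, Cavero, Soto-Gomez and Thraves Caro~\cite{ACST}
recently showed that these are exactly the tree-Robinson spaces, which they
call $T$-Robinson. They recognize them in $O(Kn^2)$ time, where $K$ is the
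number of minimum spanning trees, and compare this with an $O(n^5)$ bound
derived from~\cite{Br}. In the presence of ties, $K$ can be exponential. They
also report an $O(n^3)$ algorithm of Pr\'ea for the subclass in which every
minimum spanning tree is compatible. The best previous bound that we know for
the whole class is $O(n^3)$. It is obtained by applying the linear-time
acyclicity test of Tarjan and Yannakakis~\cite{TaYa} to the dual of the
hypergraph of balls, whose size can be cubic.

For rectangular matrices, the problem is that of recognizing preferences
single-peaked on a tree~\cite{De}, with ties allowed. The reduction
to~\cite{TaYa} then takes $O(mn^2)$ time. For preferences without ties,
Trick~\cite{Tr} gave a polynomial algorithm, and Peters, Yu, Chan and
Elkind~\cite{PYCE} represented all compatible trees and minimized the number
of leaves in polynomial time.

Several of our tools have predecessors for hypergraphs, that is, for
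$0/1$-matrices. Attachment orders are a weighted form of the running
intersection property~\cite{BFMY}, and our rule for choosing parents is that
of~\cite{TaYa}. Ho and Lee~\cite{HoLe} counted the clique trees of a chordal
graph by a product formula. Habib and Stacho~\cite{HaSt} minimized the number
of leaves of a clique tree in cubic time, and Buchin et al.~\cite{BKMSV}
found tree supports with bounded degrees by a flow computation.
Sections~\ref{s:trees} and~\ref{s:flows} adapt these ideas. The running times
come from two new ingredients: the row-by-row construction of a stable
hierarchy, and a bound on the antichains of its dominance order.

\subsection{Paper's organization}

Section~\ref{s:prelim} contains the definitions and two known subroutines.
Stable hierarchies are constructed in Section~\ref{s:stable}, and
Section~\ref{s:trees} shows that they describe all compatible trees. In
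Section~\ref{s:attach} we extract one such tree, and in
Section~\ref{s:dominance} one with fewest leaves. The two theorems and the
lower bounds are proved in Section~\ref{s:algo}.

\section{Preliminaries}\label{s:prelim}

Throughout, $X$ is a set of $n\ge2$ \emph{points}, and logarithms are in
base~2. Vectors are compared coordinatewise, and $\vee$ and $\wedge$ denote
the coordinatewise maximum and minimum.

\subsection{Tree-Robinson dissimilarities}

A \emph{dissimilarity} is a symmetric map $d:X^2\to\mathbb R_{\ge0}$ that
vanishes on the diagonal. For a tree $T$ with vertex set $X$, let $T[x,z]$ be
the path between $x$ and $z$. A set is \emph{connected} in $T$ if it is empty
or induces a subtree. An intersection of connected sets is connected.

\begin{definition}[Tree-Robinson space]\label{def:tr}
A tree $T$ on $X$ is \emph{compatible} with $d$ if
$d(x,z)\ge\max\{d(x,y),d(y,z)\}$ whenever $y\in T[x,z]$. The space $(X,d)$ is
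\emph{tree-Robinson} if it has a compatible tree, and \emph{Robinson} if it
has a compatible path.
\end{definition}

We will work in a more general setting.

\begin{definition}[Profile]\label{def:profile}
A \emph{profile} on $X$ is a real $m\times n$ matrix $D$, $m\ge1$, with
columns $D_x\in\mathbb R^m$, $x\in X$. Its \emph{level sets} are the sets
$L_i(t)=\{x\in X: D_x(i)\le t\}$. A tree $T$ on $X$ is \emph{compatible} with
$D$ if all level sets are connected in $T$ or, equivalently, if
\begin{equation}\label{eq:compat}
D_y\le D_x\vee D_z\qquad\text{whenever } y\in T[x,z].
\end{equation}
If compatible trees exist, $\ell$ denotes their minimum number of leaves.
\end{definition}

A dissimilarity defines the profile $D_x(p)=d(p,x)$, with $m=n$, whose level
sets are the balls. The two notions of compatibility then agree (see
also~\cite{ACST}). Indeed, the coordinates $p=x$ and $p=z$
of~\eqref{eq:compat} give the inequality of Definition~\ref{def:tr}.
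Conversely, for any $p$, a point $y\in T[x,z]$ lies on $T[p,x]$ or on
$T[p,z]$, so Definition~\ref{def:tr} gives $d(p,y)\le\max\{d(p,x),d(p,z)\}$.

For $A\subseteq X$ we set $D_A=\bigwedge_{x\in A}D_x$, with
$D_\varnothing=\infty$ in every coordinate.

\begin{lemma}\label{lem:gate}
Let $A,B$ be disjoint nonempty connected sets of a compatible tree $T$, and
let $a$ be the point of $A$ closest to $B$ in $T$. Then $D_a\le D_A\vee D_B$.
\end{lemma}

\begin{proof}
For a row $i$, pick $x\in A$ and $z\in B$ with $D_x(i)=D_A(i)$ and
$D_z(i)=D_B(i)$. Since $a\in T[x,z]$, the inequality in row $i$ follows
from~\eqref{eq:compat}.
\end{proof}

\subsection{Algorithms and data structures}

Entries of $D$ are only copied and compared, at unit cost. All other
computations use words of $O(\log(m+n))$ bits. We need two known results,
due to Munro and Spira~\cite{MuSp} and to Gao et al.~\cite{Gao},
respectively. Proofs are included for completeness.

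\begin{lemma}\label{lem:sort}
A list of $k$ items can be split into its groups of equal keys, listed by
increasing key, in $O(k+k\log k-\sum_jg_j\log g_j)$ time, where
$g_1,\dots,g_r$ are the sizes of the groups.
\end{lemma}

\begin{proof}
Find the median key in linear time~\cite{BFPRT}, set its group aside, and
recurse on the smaller and on the larger keys. Sizes at least halve and
groups are never split. Thus an item of the $j$th group takes part in at most
$1+\log(k/g_j)$ calls.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\tau_1,\dots,\tau_m\in\{1,\dots,n\}$ be accessible through constant-time
tests ``$\tau_i\le j$''. Then $\tau=\max_i\tau_i$ can be computed in
$O(m+\log n)$ time.
\end{lemma}

\begin{proof}
We may assume that $n$ is a power of two. A round starts with a nonempty set
$I$ of \emph{live} indices and an interval $J_0$ containing $\tau$. Initially
these are $\{1,\dots,m\}$ and $\{1,\dots,n\}$. If $|J_0|=1$ we stop.
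Otherwise we maintain a stack $(i_1,J_1),\dots,(i_h,J_h)$, empty at first, in
which $J_g$ is a half of $J_{g-1}$ and $\tau_{i_g}\le\max J_g$. At all times,
\begin{equation}\label{eq:live}
\tau=\max\bigl(\{\min J_h\}\cup\{\tau_i: i\text{ is live}\}\bigr).
\end{equation}
To \emph{raise} a live index $i$ means: while $\tau_i>\max J_h$, discard $i_h$
and pop the stack. This preserves~\eqref{eq:live}, because $\tau_i$ exceeds
both $\tau_{i_h}$ and $\min J_h$. It stops at the latest when $h=0$, and it
never discards $i$.

A round has two passes. In the first, each $i\in I$ in turn is raised and then
treated as follows. If $|J_h|=1$, it is discarded. Otherwise it is pushed,
with the lower half of $J_h$ if $\tau_i$ is at most the maximum of that half,
and with the upper half if not. Again~\eqref{eq:live} is preserved. In the
second pass, the indices still on the stack are raised from bottom to top.

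Popping never decreases $\max J_h$. So at the end the live indices are
$i_1,\dots,i_h$, with $h\ge1$, and their values are at most $\max J_h$.
By~\eqref{eq:live}, $\tau\in J_h$. The next round starts with these $h$
indices and the interval $J_h$. A round costs $O(|I|)$, and the final heights
$h$ of all rounds sum to $\log n$.
\end{proof}

\subsection{Hierarchies}

A \emph{hierarchy} $\HH$ is a family of nonempty subsets of $X$, called
\emph{clusters}, that contains $X$ and all singletons and in which any two
members are nested or disjoint. We store it as a rooted tree. A cluster $N$
that is not a singleton is \emph{inner}, and it is partitioned by its
$k_N\ge2$ \emph{children}. We have $\sum_N(k_N-1)=n-1$, so there are fewer
than $2n$ clusters.

\subsection{The running example}

We write $[k]=\{1,\dots,k\}$. Our example is the space on $X=[7]$ with the
matrix
\[
\begin{array}{c|ccccccc}
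 &1&2&3&4&5&6&7\\ \hline
1&0&1&1&1&2&2&4\\
2&1&0&1&1&2&2&4\\
3&1&1&0&1&2&2&4\\
4&1&1&1&0&3&3&4\\
5&2&2&2&3&0&3&4\\
6&2&2&2&3&3&0&5\\
7&4&4&4&4&4&5&0
\end{array}
\]
It will turn out to be tree-Robinson but not Robinson. Some of its minimum
spanning trees are not compatible. For instance, in those containing the
edges $14$, $24$ and $34$, the ball $\{1,2,3,5\}$ is disconnected.

\section{Stable hierarchies in arbitrary profiles}\label{s:stable}

In this section, $D$ need not have a compatible tree. We construct a
hierarchy whose clusters are connected in every compatible tree, and which no
row can refine further.

\begin{definition}[Forced and stable hierarchies]
A hierarchy is \emph{forced} if its clusters are connected in every
compatible tree. It is \emph{$i$-stable} if, for each inner cluster $N$, all
children $A$ of $N$ except at most one attain the largest of the values
$D_A(i)$. It is \emph{stable} if it is $i$-stable for every row $i$.
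\end{definition}

In a stable hierarchy, the vector
\[
s_N=D_A\vee D_B
\]
is the same for all pairs of distinct children $A,B$ of $N$. We call it the
\emph{label} of $N$, and we set $s_{\{x\}}=D_x$. Note that $D_M\le s_M$ for
every cluster $M$.

\begin{algorithm}[ht]
\caption{$\mathrm{stableHierarchy}(D)$}\label{alg:stable}
\begin{algorithmic}[1]
\Require a profile $D$ on $X$.
\Ensure a forced stable hierarchy.
\State $\HH\gets\{X\}\cup\{\{x\}:x\in X\}$
\For{$i=1,\dots,m$}
  \State compute $D_A(i)$ for all $A\in\HH$, from the leaves to the root
  \For{each inner cluster $N$ present at the start of round $i$}
    \State group the children $A$ of $N$ into $G_1,\dots,G_r$ by their values
           $D_A(i)$, say $t_1<\dots<t_r$
    \State for $1\le j<r$, add to $\HH$ the union $N_j$ of all members of
           $G_1,\dots,G_j$
  \EndFor
\EndFor
\State \Return $\HH$
\end{algorithmic}
\end{algorithm}

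\begin{proposition}\label{prop:stable}
Algorithm~\ref{alg:stable} returns a forced stable hierarchy in
$O(mn+n\log n)$ time.
\end{proposition}

\begin{proof}
Consider the treatment of $N$ in round $i$, and set $N_r=N$. If $|G_1|=1$,
then $N_1$ is an old child of $N$. Otherwise its children are the members of
$G_1$. For $j\ge2$, the children of $N_j$ are $N_{j-1}$ and the members of
$G_j$. Thus $\HH$ remains a hierarchy. In the last two cases, all children of
$N_j$ have value $t_j$ in row $i$, except $N_{j-1}$, whose value is $t_1$. So
the hierarchy is $i$-stable after round $i$.

Let $h<i$. By induction, all old children of $N$ have the same value $t$ in
row $h$, except possibly one with a smaller value. The children of $N_j$ are
disjoint unions of old children, and each union avoiding the exceptional
child has value $t$. Hence $h$-stability is preserved.

The initial hierarchy is forced. Let $T$ be a compatible tree in which $N$
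and its old children are connected. The set $N\cap L_i(t_j)$ is connected and
contained in $N_j$, and $N_j$ is the union of the old children that meet it.
Therefore $N_j$ is connected, and the hierarchy remains forced.

Apart from the grouping, a round takes $O(n)$ time. Put
$\varphi(w)=w\log w$, with $\varphi(0)=0$, and
$\Phi=\sum_N\varphi(k_N-1)$, summed over the inner clusters. Initially
$\Phi\le n\log n$, and always $\Phi\ge0$. Let $k=k_N$ and $g_j=|G_j|$.
Treating $N$ decreases $\Phi$ by
\[
\Delta=\varphi(k-1)-\varphi(g_1-1)-\sum_{j\ge2}\varphi(g_j)
\;\ge\;\varphi(k)-\sum_{j\ge1}\varphi(g_j)-O(k).
\]
By Lemma~\ref{lem:sort}, the grouping costs $O(k+\Delta)$. The terms $k$ sum
to $O(n)$ in each round, and the terms $\Delta$ sum to at most $n\log n$ over
all rounds.
\end{proof}

\begin{runningexample}
Row 1 creates the clusters $[4]$ and $[6]$. In row 5, the children of $[4]$
have values $2,2,2,3$, which creates $[3]$. The children $[4],\{5\},\{6\}$ of
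$[6]$ have values $2,0,3$, which creates $[5]$. The other rows change
nothing. The inner clusters are $[3],\dots,[7]$, with labels
\begin{gather*}
s_{[3]}=(1,1,1,1,2,2,4),\quad s_{[4]}=(1,1,1,1,3,3,4),\quad
s_{[5]}=(2,2,2,3,2,3,4),\\
s_{[6]}=(2,2,2,3,3,2,5),\quad s_{[7]}=(4,4,4,4,4,5,4).
\end{gather*}
\end{runningexample}

From now on, $\HH$ is a forced stable hierarchy. All vectors $D_M$ and $s_M$,
$M\in\HH$, are computed from the leaves to the root in $O(mn)$ time and
stored.

\section{Stable hierarchies and compatible trees}\label{s:trees}

We show that a compatible tree amounts to one independent choice at each
inner cluster. Thus $\HH$ plays for compatible trees the role that a PQ-tree
plays for compatible orders.

\subsection{Ports and links}

\begin{definition}[Ports and links]
Let $A$ be a child of $N$. The \emph{ports} of $A$ are the points of
$Y_A=\{x\in A: D_x\le s_N\}$. A \emph{link} at $N$ is a set of $k_N-1$ edges,
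each joining ports of two distinct children of $N$, that forms a tree on the
children when each child is contracted.
\end{definition}

\begin{proposition}\label{prop:all}
A graph $T$ on $X$ is a compatible tree if and only if its edge set is a
union of links, one at each inner cluster. Every edge $ab$ of a link at $N$
satisfies $D_a\vee D_b=s_N$.
\end{proposition}

\begin{proof}
If $a\in Y_A$ and $b\in Y_B$ for distinct children $A,B$ of $N$, then
$s_N=D_A\vee D_B\le D_a\vee D_b\le s_N$. This is the last assertion.

Let $T$ be a compatible tree. Since $N$ and its children are connected, the
edges of $T$ between distinct children form a tree after contraction. If $ab$
is such an edge, with $a\in A$ and $b\in B$, then $a$ is the point of $A$
closest to $B$. By Lemma~\ref{lem:gate}, $a\in Y_A$, and likewise $b\in Y_B$.
So these edges form a link. Each edge of $T$ belongs to the link at the
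smallest cluster containing its ends.

Conversely, let $T$ be a union of links. By induction, every cluster induces
a tree. Let $L=L_i(t)$. We prove by induction that $L\cap N$ is connected for
every cluster $N$, which is clear for singletons. If $t<s_N(i)$, then at most
one child of $N$ meets $L$, and the induction hypothesis applies to that
child. If $t\ge s_N(i)$, then $L$ contains all ports of all children $A$ of
$N$. The link at $N$ therefore joins the connected sets $L\cap A$ into one
connected set.
\end{proof}

In particular, $D$ has a compatible tree if and only if every cluster other
than $X$ has a port.

\subsection{Degree sequences}

\begin{definition}[Slots]
Each inner cluster $N$ has $2k_N-2$ \emph{slots}: one with \emph{domain}
$Y_A$ for each child $A$, and $k_N-2$ with domain $U_N=\bigcup_AY_A$. An
\emph{assignment} maps each of the $2n-2$ slots of $\HH$ to a point of its
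domain. The \emph{load} of a point is the number of slots mapped to it.
\end{definition}

\begin{proposition}\label{prop:slots}
For every $\delta:X\to\mathbb N$, the number of compatible trees with degrees
$\delta$ equals the number of assignments with loads $\delta$. From an
assignment, a compatible tree whose degrees are its loads can be built in
$O(n^2)$ time.
\end{proposition}

\begin{proof}
Take variables $z_x$, $x\in X$, and let $y_A=\sum_{x\in Y_A}z_x$. Cayley's
formula with degrees states that
$\sum_R\prod_jy_j^{\deg_R(j)}=y_1\cdots y_k(y_1+\dots+y_k)^{k-2}$, where $R$
ranges over the trees on $\{1,\dots,k\}$. With Proposition~\ref{prop:all} it
gives
\[
\sum_{T\text{ compatible}}\ \prod_{x\in X}z_x^{\deg_T(x)}
=\prod_{N\text{ inner}}\Bigl(\prod_Ay_A\Bigr)\Bigl(\sum_Ay_A\Bigr)^{k_N-2},
\]
where $A$ ranges over the children of $N$. The right side enumerates the
assignments by their loads.

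Given an assignment, let $c_A$ be the number of slots of $N$ mapped into the
child $A$. These slots are mapped to ports of $A$. Also $c_A\ge1$ and
$\sum_Ac_A=2k_N-2$. Build a tree on the children with degrees $c_A$, by
repeatedly joining a child of remaining degree one to another child of
largest remaining degree. Then use the images of the $c_A$ slots as the ends
of the $c_A$ edges at $A$. This gives a link at $N$ in $O(k_N^2)$ time.
\end{proof}

\begin{runningexample}
We have $Y_{[3]}=Y_{[4]}=Y_{[5]}=[3]$, $Y_{[6]}=[5]$, and $Y_{\{x\}}=\{x\}$
for all $x$. The only other slot has domain $U_{[3]}=[3]$. So there are
$3^4\cdot5=405$ compatible trees. The points 6 and 7 are leaves in all of
them, and so is at least one of 4 and 5. Hence the space is not Robinson.
\end{runningexample}

\section{Attachment orders}\label{s:attach}

Testing all candidate ports could take $mn^2$ comparisons. In this section we
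find one compatible tree without doing so, by adding the points one at a time
as leaves.

\subsection{Attachment orders from stable hierarchies}

\begin{definition}[Attachment order]
For an order $x_1,\dots,x_n$ of $X$, let $u_j=D_{\{x_1,\dots,x_j\}}$, and let
$v_k=D_{x_k}\vee u_{k-1}$ for $k\ge2$. The order is an \emph{attachment
order} if for each $k\ge2$ there is $j<k$ with $D_{x_j}\le v_k$.
\end{definition}

\begin{algorithm}[ht]
\caption{$\mathrm{order}(M,s)$}\label{alg:order}
\begin{algorithmic}[1]
\Require a cluster $M$ of $\HH$ and a vector $s$.
\Ensure the points of $M$ in some order, or failure.
\If{$M=\{x\}$}
  \State output $x$
\Else
  \State choose a child $A$ of $M$ with $D_A\le s$; \textbf{fail} if there is
         none
  \State $\mathrm{order}(A,s)$
  \For{each child $B\ne A$ of $M$}
    \State $\mathrm{order}(B,s_M)$
  \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:order}
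The call $\mathrm{order}(X,\infty)$ takes $O(mn)$ time. If $D$ has a
compatible tree, it does not fail and it outputs an attachment order.
\end{proposition}

\begin{proof}
Each cluster is tested at most once, in $O(m)$ time. Suppose that a
compatible tree exists. We claim that each call $(M,s)$ has the following
properties, where $V$ is the set of points output before it:
\begin{enumerate}[label=(\roman*),nosep]
\item $s=\infty$, or $D_M\vee D_C\le s$ for some cluster $C$ disjoint from
      $M$;
\item $s\le D_M\vee D_V$.
\end{enumerate}
Both hold for the first call. Suppose that they hold for $(M,s)$, with $M$
inner. By (i) and Lemma~\ref{lem:gate}, some $x\in M$ satisfies $D_x\le s$,
so a suitable child exists. Let $A$ be the chosen one. The call $(A,s)$
satisfies (i) with the same $C$, and (ii) because $D_A\ge D_M$.

A call $(B,s_M)$ satisfies (i) with $C=A$. The set $V'$ of points output
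before it is the union of $V$ and of some children $A'\ne B$ of $M$. For each
of these children, $D_B\vee D_{A'}=s_M$. Moreover
\[
D_B\vee D_V\ge D_M\vee D_V\ge s\ge D_A,
\]
whence $D_B\vee D_V\ge D_B\vee D_A=s_M$. Since $\vee$ distributes over
$\wedge$, we get $D_B\vee D_{V'}\ge s_M$. This proves the claim.

Every $x_k$ with $k\ge2$ is the first point output by some call $(B,s_M)$. By
(ii), $s_M\le D_B\vee u_{k-1}\le v_k$. The chosen child $A$ of $M$ was output
before $x_k$. By Lemma~\ref{lem:gate} it contains a point $a$ with
$D_a\le D_A\vee D_B=s_M\le v_k$.
\end{proof}

\subsection{Compatible trees from attachment orders}

For any order of $X$ and any $k\ge2$, let $p(k)$ be the least index $j$ with
$u_j\le v_k$. As $u_{k-1}\le v_k$, we have $p(k)<k$. Thus the edges
$x_kx_{p(k)}$ form a tree.

\begin{proposition}\label{prop:parents}
All indices $p(k)$ can be computed in $O(mn+n\log n)$ time. If
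\begin{equation}\label{eq:test}
D_{x_{p(k)}}\le v_k\qquad\text{for all }k\ge2,
\end{equation}
then the edges $x_kx_{p(k)}$ form a compatible tree. Every attachment order
satisfies~\eqref{eq:test}.
\end{proposition}

\begin{proof}
The vectors $u_j$ and $v_k$ are computed in $O(mn)$ time. Fix $k$, and let
$\tau_i$ be the least $j$ with $u_j(i)\le v_k(i)$. Since
$u_1\ge u_2\ge\dots\ge u_n$, we have $p(k)=\max_i\tau_i$, and $\tau_i\le j$
holds exactly when $u_j(i)\le v_k(i)$. By Lemma~\ref{lem:max}, $p(k)$ is found
in $O(m+\log n)$ time.

Assume~\eqref{eq:test}, and let $x_k$ be a point of $L_i(t)$ other than its
first one. Then $v_k(i)\le t$, so $x_{p(k)}\in L_i(t)$. Hence $L_i(t)$ is
connected.

Finally, in an attachment order, let $j$ be the least index with
$D_{x_j}\le v_k$. Then $u_j\le v_k$, so $p(k)\le j$. If $p(k)<j$, then
$u_{j-1}\le v_k$, and hence $v_j\le v_k$. But some $h<j$ satisfies
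$D_{x_h}\le v_j$, against the choice of $j$. So $p(k)=j$.
\end{proof}

\begin{runningexample}
Algorithm~\ref{alg:order} can return $1,2,\dots,7$. Then $p(k)=1$ for all
$k$, and we obtain a compatible star with six leaves.
\end{runningexample}

\section{The dominance order}\label{s:dominance}

In this section $D$ has a compatible tree. The ports are encoded by a partial
order on $\HH$. We show that the existence of a compatible tree with $\ell$
leaves, even an unknown one, makes the cover graph of this order sparse and
cheap to compute.

\subsection{Antichains}

\begin{definition}[Dominance order]
For clusters $M,N$, we write $M\prec N$ if $M\subsetneq N$ and $s_M\le s_N$.
We set
\[
\Up(M)=\{N\in\HH: M\prec N\},\qquad
W(M)=\{N\in\HH: M\subsetneq N,\ D_M\le s_N\}.
\]
The $\prec$-minimal members of $\Up(M)$ are the \emph{covers} of $M$.
\end{definition}

We have $\Up(M)\subseteq W(M)$, and both sets are closed upwards under
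$\prec$. If $A$ is a child of $N$, then
\begin{equation}\label{eq:ports}
Y_A=\{x\in A:\{x\}\prec N\}.
\end{equation}

\begin{lemma}\label{lem:width}
For every cluster $M$, the set $W(M)$ is a union of at most $\ell$ chains of
$\prec$. In particular, $M$ has at most $\ell$ covers.
\end{lemma}

\begin{proof}
Let $T$ be a compatible tree with $\ell$ leaves, and let $r\in M$. For each
$N\in W(M)$, choose an edge $e_N$ of the link of $T$ at $N$. Then $N$ is the
smallest cluster containing both ends of $e_N$, so these edges are distinct.
At most $\ell$ paths starting at $r$ cover all edges of $T$. It therefore
suffices to prove that $N\prec N'$ when $e_N$ precedes $e_{N'}$ on such a
path.

Let $z$ be the end of $e_{N'}$ farther from $r$. The cluster $N'$ is connected
and contains $r$ and $z$. So it contains both ends of $e_N$, and
$N\subsetneq N'$. The cluster $M$ is connected and does not contain both ends
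of $e_N$, so it lies in the component of $r$ in $T-e_N$. Thus $e_N$ lies on
$T[x,z]$ for every $x\in M$. By~\eqref{eq:compat} and
Proposition~\ref{prop:all}, $s_N\le D_x\vee D_z$ and $D_z\le s_{N'}$. Taking
the minimum over $x\in M$ and using $N'\in W(M)$, we obtain
$s_N\le D_M\vee D_z\le s_{N'}$.
\end{proof}

\subsection{Computing the covers}

If $v(i)\le s_N(i)$ and $N\prec N'$, then $v(i)\le s_{N'}(i)$ need not be
tested. Algorithm~\ref{alg:filter} passes this information along the covers.

\begin{algorithm}[ht]
\caption{$\mathrm{filter}(Z,v)$}\label{alg:filter}
\begin{algorithmic}[1]
\Require $Z=\{P\}\cup W(P)$ for a cluster $P$, listed by increasing size; the
covers of all members of $Z$; a vector $v$.
\Ensure the list of all $N\in Z$ with $v\le s_N$.
\State $q(N)\gets0$ for all $N\in Z$
\For{$N\in Z$ by increasing size}
  \While{$q(N)<m$ and $v(q(N)+1)\le s_N(q(N)+1)$}
    \State $q(N)\gets q(N)+1$\label{line:inc}
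  \EndWhile
  \For{each cover $N'$ of $N$}
    \State $q(N')\gets\max\{q(N'),q(N)\}$
  \EndFor
\EndFor
\State \Return the list of all $N\in Z$ with $q(N)=m$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:filter}
Algorithm~\ref{alg:filter} is correct, executes line~\ref{line:inc} at most
$(\ell+1)m$ times, and runs in $O(\ell(m+n))$ time.
\end{lemma}

\begin{proof}
The set $Z$ is closed upwards. Let $\pi(N)$ be the largest
$j\in\{0,\dots,m\}$ such that $v(i)\le s_N(i)$ for all $i\le j$. Then $\pi$ is
nondecreasing along $\prec$. By induction, $q(N)\le\pi(N)$ always holds, with
equality after the while loop of $N$. This proves correctness.

Let $N\prec N'$ in $Z$. Then $N'$ is a cover of some $N''\succeq N$, and
$N''\in Z$. So the while loop of $N'$ starts with
$q(N')\ge\pi(N'')\ge\pi(N)$. Consequently, for each $i$, the clusters for
which line~\ref{line:inc} raises $q$ from $i-1$ to $i$ form an antichain of
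$Z$. By Lemma~\ref{lem:width} there are at most $\ell+1$ of them. Finally,
$|Z|\le n$, and each member of $Z$ has at most $\ell$ covers.
\end{proof}

\begin{proposition}\label{prop:covers}
The covers and the ports of all clusters can be computed in $O(\ell n(m+n))$
time.
\end{proposition}

\begin{proof}
Start with $W(X)=\Up(X)=\varnothing$, and treat each cluster $M$ after its
parent $P$. Since $D_P\le D_M$, the set $Z=\{P\}\cup W(P)$ contains $W(M)$.
Its members have already been treated. Thus
\[
W(M)=\mathrm{filter}(Z,D_M),\qquad \Up(M)=\mathrm{filter}(Z,s_M).
\]
The covers of $M$ are the members of $\Up(M)$ that are not covers of another
member of $\Up(M)$. They are found in $O(\ell n)$ time. By
Lemma~\ref{lem:filter}, each cluster costs $O(\ell(m+n))$. The ports are then
read from~\eqref{eq:ports} in $O(n^2)$ time.
\end{proof}

\subsection{Compatible trees from flows}\label{s:flows}

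A \emph{partial assignment} maps some of the slots to points of their domains.

\begin{proposition}\label{prop:flow}
Given the covers and bounds $b:X\to\mathbb N$, a partial assignment of as
many slots as possible, with loads at most $b$, can be found in $O(\ell n^2)$
time.
\end{proposition}

\begin{proof}
Take a vertex for each cluster, and an additional vertex $\widehat A$ for each
cluster $A\ne X$. For each child $A$ of a cluster $N$, add the arc
$N\to\widehat A$, and the arcs $\widehat A\to M$ for all clusters
$M\subseteq A$ of which $N$ is a cover. These arcs have infinite capacity.
The digraph is acyclic and, by Lemma~\ref{lem:width}, it has $O(\ell n)$
arcs. It is built in $O(n^2)$ time by walking from each cluster to the root
of $\HH$.

A path from $\widehat A$ to $\{x\}$ gives $\{x\}\preceq M\prec N$ with
$M\subseteq A$, so $x\in Y_A$. Conversely, if $x\in Y_A$, there is a sequence
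of covers from $\{x\}$ to $N$. Its member preceding $N$ contains $x$, hence
lies in $A$, and we get a path from $\widehat A$ to $\{x\}$. So the
singletons reachable from $\widehat A$ are those of $Y_A$, and the singletons
reachable from $N$ are those of $U_N$.

Add a source, with an arc of capacity 1 to each $\widehat A$ and an arc of
capacity $k_N-2$ to each inner $N$. Add a sink, with an arc of capacity $b(x)$
from each $\{x\}$. A partial assignment of $f$ slots with loads at most $b$
gives a flow of value $f$. Conversely, an integral flow of value $f$
decomposes into $f$ paths, which give such a partial assignment. As
$f\le2n-2$, a maximum integral flow and its decomposition are found by $O(n)$
graph searches, each taking $O(\ell n)$ time.
\end{proof}

\begin{runningexample}
The covers of $[3]$ are $[4]$, $[5]$ and $[6]$. The edges
$12,23,14,25,36,57$ form a union of links, hence a compatible tree, with
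leaves $4,6,7$. So $\ell=3$, and the bound of Lemma~\ref{lem:width} is
attained.
\end{runningexample}

\section{The recognition algorithm}\label{s:algo}

We now assemble the preceding results and examine how far their running times
can be improved.

\subsection{The algorithm}

Given a profile $D$, the algorithm $\mathrm{findCompatibleTree}$ has three
steps.
\begin{enumerate}
\item Compute $\HH$ by Algorithm~\ref{alg:stable}, together with the vectors
      $D_M$ and $s_M$.
\item Compute $x_1,\dots,x_n$ by $\mathrm{order}(X,\infty)$. If this fails,
      answer ``no compatible tree''.
\item Compute the indices $p(k)$. If~\eqref{eq:test} holds, return the tree
      with edges $x_kx_{p(k)}$. Otherwise answer ``no compatible tree''.
\end{enumerate}

\subsection{Complexity and correctness of the algorithm}

\begin{theorem}\label{thm:main}
For every real $m\times n$ matrix, $\mathrm{findCompatibleTree}$ returns a
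compatible tree, or correctly reports that none exists, in $O(mn+n\log n)$
time. In particular, tree-Robinson spaces can be recognized, and a compatible
tree computed, in $O(n^2)$ time.
\end{theorem}

\begin{proof}
A returned tree is compatible by Proposition~\ref{prop:parents}. If a
compatible tree exists, Step~2 yields an attachment order by
Propositions~\ref{prop:stable} and~\ref{prop:order}, and this order
satisfies~\eqref{eq:test} by Proposition~\ref{prop:parents}. The same three
propositions bound the running time, and testing~\eqref{eq:test} adds
$O(mn)$.
\end{proof}

\begin{theorem}\label{thm:leaves}
Let $D$ be an $m\times n$ profile having a compatible tree. Without knowing
$\ell$, one can compute in $O(\ell n(m+n))$ time:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item a compatible tree with the minimum number $\ell$ of leaves;
\item the description of all compatible trees given by
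      Proposition~\ref{prop:all}, and their number;
\item for given bounds $b:X\to\mathbb N$, a compatible tree with degrees at
      most $b$, if one exists.
\end{enumerate}
For a tree-Robinson space the time is $O(\ell n^2)$. For a Robinson space,
\textup{(i)} gives a compatible order in $O(n^2)$ time.
\end{theorem}

\begin{proof}
Compute $\HH$, the covers and the ports by Propositions~\ref{prop:stable}
and~\ref{prop:covers}. By Proposition~\ref{prop:slots}, the number of
compatible trees is the product of the sizes of the $2n-2$ domains. It takes
$O(n^2)$ word operations to evaluate. This proves (ii). For (iii), apply
Proposition~\ref{prop:flow}. By Proposition~\ref{prop:slots}, the tree exists
exactly when all slots are assigned, and it is then built in $O(n^2)$ time.

For (i), apply Proposition~\ref{prop:flow} with $b\equiv2$, and let $f$ be the
number of assigned slots. A tree $T$ with $\lambda$ leaves satisfies
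$\sum_x\min\{2,\deg_T(x)\}=2n-\lambda$. Take an assignment whose loads are the
degrees of a compatible tree with $\ell$ leaves. Keeping only two slots at
each point of larger load shows that $f\ge2n-\ell$. Now complete the computed
partial assignment arbitrarily, which is possible because no domain is empty.
Proposition~\ref{prop:slots} turns it into a compatible tree $T$ with
$\sum_x\min\{2,\deg_T(x)\}\ge f\ge2n-\ell$. Thus $T$ has at most $\ell$
leaves.
\end{proof}

\begin{remark}
One can decide in $O(kn(m+n))$ time whether an arbitrary profile has a
compatible tree with at most $k$ leaves. First apply Theorem~\ref{thm:main}.
Then run the algorithm of Theorem~\ref{thm:leaves}, and stop if a cluster has
more than $k$ covers or if a call to Algorithm~\ref{alg:filter} executes
line~\ref{line:inc} more than $(k+1)m$ times. Either event proves $\ell>k$.
\end{remark}

\begin{remark}
For dissimilarities, Lemmas~\ref{lem:sort} and~\ref{lem:max} can be avoided.
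Grouping $k$ children into $r$ groups by repeated scans costs $O(kr)$ and
creates at least $r-2$ clusters, so all groupings cost $O(mn+n^2)$. Each
$p(k)$ can be found in $O(m+n)$ time by going through the rows and advancing
a single index $j$ while $u_j(i)>v_k(i)$. Arrays and lists therefore suffice
for the $O(n^2)$ bound.
\end{remark}

\subsection{Lower bounds}

Theorem~\ref{thm:main} is optimal, even when a compatible path is known to
exist.

\begin{proposition}\label{prop:optimal}
A deterministic comparison algorithm that finds a compatible tree needs
$\Omega(n^2)$ time on Robinson spaces. For $m\ge2$ and $n\ge3$, it needs
$\Omega(mn+n\log n)$ time on $m\times n$ profiles having a compatible path.
\end{proposition}

\begin{proof}
Run the algorithm on the space in which all distinct points are at
distance~2. Lowering one unread distance to 1 gives a Robinson space in which
this pair is an edge of every compatible tree. So all unread pairs are edges
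of the output, and at least $\binom n2-(n-1)$ pairs are read.

Now run it on the all-ones profile. If a row has three unread entries, two of
the corresponding points are nonadjacent in the output. Lowering their two
entries to 0 makes the output wrong, although a compatible path exists. So at
least $m(n-2)$ entries are read.

Finally, let the first two rows be $f$ and $-f$ for a bijection
$f:X\to\{1,\dots,n\}$, and let the other rows be constant. Two points
consecutive for $f$ form an intersection of two level sets. Hence the only
compatible tree is the path sorted by $f$. There are $n!/2$ such paths, so
$\Omega(n\log n)$ comparisons are needed.
\end{proof}

For the factor $\ell$ in Theorem~\ref{thm:leaves} we have only conditional
evidence. The next construction adapts to dissimilarities one used by
Leitert~\cite{Le} for join trees. The \emph{width} of a family of vectors is
the size of its largest antichain, and $w<w'$ means $w\le w'$ and $w\ne w'$.

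\begin{lemma}\label{lem:gadget}
Let $w_0=0,w_1,\dots,w_p$ be distinct vectors of $\mathbb N^q$, with
$p,q\ge1$. In $O((p+q)^2)$ time one can construct a tree-Robinson space on
$p+q+1$ points that has $\prod_{j=1}^p|\{h:w_h<w_j\}|$ compatible trees, and
for which $\ell-1$ is the width of $\{w_1,\dots,w_p\}$.
\end{lemma}

\begin{proof}
Let $Q$ be an integer larger than $q$ and than all entries of the vectors.
Take the points $A=\{a_0,\dots,a_p\}$ and $c_1,\dots,c_q$, and set
\[
d(a_j,a_h)=1\ \ (j\ne h),\qquad d(c_i,c_h)=|i-h|,\qquad
d(a_j,c_i)=Qi+w_j(i).
\]
We claim that the compatible trees are those consisting of the path
$a_0c_1\cdots c_q$ and, for each $j\ge1$, one edge from $a_j$ to some $a_h$
with $w_h<w_j$. In such a tree, the distance from any point is nondecreasing
along every path starting at that point, so the tree is compatible.

Conversely, $A$ and $A\cup\{c_1\}$ are balls centered at $a_0$, and each
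$\{c_i,c_{i+1}\}$ is an intersection of two balls centered at $c_1$ and
$c_q$. So a compatible tree consists of a tree on $A$ and a path
$a_hc_1\cdots c_q$. Compatibility, applied to the distances from the points
$c_i$, shows that the vectors $w_j$ increase along every path in $A$ starting
at $a_h$. Thus $h=0$, which proves the claim and the counting formula.

If such a tree has $\lambda$ leaves in $A$, the paths from $a_0$ to them cover
the vectors by $\lambda$ chains. Conversely, a partition of
$\{w_1,\dots,w_p\}$ into $\lambda$ chains gives such a tree with $\lambda$
leaves in $A$. The only other leaf is $c_q$. By Dilworth's theorem, the least
number of chains equals the width.
\end{proof}

\begin{proposition}\label{prop:barrier}
Let $1\le k\le\nu$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\ell$ can be computed in time $t$ for tree-Robinson spaces on
$2\nu+1$ points, then one can decide in $O(t+\nu^2)$ time whether $\nu$
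distinct nonempty subsets of a $\nu$-element set form an antichain.
\item If compatible trees can be counted in time $t$ for tree-Robinson spaces
with $O(\nu)$ points and $\ell\le2k+1$, then one can decide in
$O((t+\nu^2)\nu/k)$ time whether a graph on $\nu$ vertices has a triangle.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{lem:gadget} to the indicator vectors and test
whether $\ell=\nu+1$.

For (ii), add isolated vertices so that $k$ divides $\nu$, and split the
vertex set $V$ into blocks $V_0,\dots,V_{g-1}$ of size $k$, with indices
modulo $g$. Let $V'$ and $V''$ be disjoint copies of $V$, and let $\Gamma(u)$
be the neighborhood of $u$. Let $\alpha_u$ and $\beta_v$ be the indicator
vectors of
\[
(V\setminus\Gamma(u))\cup\Gamma(u)'\cup\{u''\}
\qquad\text{and}\qquad\Gamma(v)\cup\{v'\}.
\]
The only comparabilities among these vectors are $\beta_v<\alpha_u$, for the
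edges $uv$ that lie in no triangle.

For each $h\in\{0,\dots,g-1\}$, apply Lemma~\ref{lem:gadget} to the following
$g$ layers. For $0\le j<g$, layer $j$ consists of the vectors
$\alpha_u+2j\mathbf 1$, $u\in V_j$, and $\beta_v+2j\mathbf 1$,
$v\in V_{j+h}$. Each layer lies entirely below the next, so $\ell\le2k+1$.
The space has $5\nu+1$ points, and its number of compatible trees is
\[
\prod_{j=0}^{g-1}\Bigl((1+2kj)^k\prod_{u\in V_j}(1+2kj+e_u)\Bigr),
\]
where $e_u$ is the number of edges from $u$ to $V_{j+h}$ lying in no triangle.
Compare it with the same product in which $e_u$ counts all edges from $u$ to
$V_{j+h}$. The graph is triangle-free exactly when the two numbers agree for
every $h$.
\end{proof}

So removing the factor $\ell$ from Theorem~\ref{thm:leaves}(i) would give an
antichain test in time linear in the size of the incidence matrix. Replacing
$\ell$ by $\ell^{1-\varepsilon}$ in Theorem~\ref{thm:leaves}(ii), even only
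for $\ell\le n^\gamma$ with a fixed $\gamma>0$, would detect triangles in
time $O(\nu^{3-\varepsilon'})$ for some $\varepsilon'>0$. To our knowledge,
no such antichain test is known, and such triangle detection is known only
through fast matrix multiplication.

\section{Conclusion}

One pass over the rows of a matrix produces a forced stable hierarchy. The
compatible trees are exactly the ways of joining the children of each cluster
through their ports. One of them can be found in optimal time, which is
$O(n^2)$ for dissimilarities, so tree-Robinson spaces are recognized as fast
as Robinson spaces. Describing all compatible trees, or finding one with
fewest leaves, costs an additional factor $\ell$ for dissimilarities, and is
thus optimal for every fixed $\ell$.

We have not determined the exact dependence on $\ell$ for minimizing the
number of leaves. Proposition~\ref{prop:barrier} argues against an $O(n^2)$
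algorithm, but it does not argue against a bound such as $O(n^2+\ell^2n)$.

\end{document}
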